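\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ipr}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\title{Bounds between all s-numbers\\ and the local geometry of the spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the approximation and Hilbert numbers of every operator $S\colon X\to Y$ satisfy $a_n(S)\le 64\,D_{n+1}(X)\,D_{n+1}(Y)\,h_n(S)$, where $D_k$ is the largest Banach--Mazur distance of a subspace of dimension at most $k$ to a Hilbert space. For subspaces of quotients of $L_p$ and $L_q$, we obtain the factor $(e(n+1))^{|1/p-1/2|+|1/q-1/2|}$, whose order is optimal for all $p$ and $q$. The cases $p,q\in\{1,2\}$ contain Ullrich's recent bounds $e(n+1)$ and $\sqrt{e(n+1)}$. For real Banach spaces, the factor $e(n+1)$ can be replaced by $o(n)$ if and only if $X$ or $Y$ has nontrivial type. We also treat widths of convex sets.
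\end{abstract}

\section{Introduction}

Singular values have many extensions to operators between normed spaces, such as the approximation, Gelfand, Kolmogorov, Bernstein and Hilbert numbers. In Pietsch's theory of s-numbers~\cite{Pi74,Pi87}, all of them lie between the Hilbert numbers $h_n$ and the approximation numbers $a_n$. An upper bound on $a_n/h_n$ therefore compares any two of them.

The search for such bounds goes back to Mityagin and Henkin~\cite{MH}, who compared Kolmogorov and Bernstein widths with a factor $(n+1)^2$ and expected a linear one. Carl and Pietsch~\cite{CP78} raised the corresponding question for $a_n$ and $h_n$, and Pietsch~\cite[11.12.3]{Pi80} obtained a linear factor between the Gelfand or Kolmogorov numbers and the geometric mean of $h_0,\dots,h_n$. Recently, Ullrich~\cite[Theorem~1]{U26} proved that every $S\colon X\to Y$ satisfies
\begin{equation}\label{eq:U}
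a_n(S)\;\le\; e\,(n+1)\,h_n(S),
\end{equation}
and that $\sqrt{e(n+1)}$ suffices if one of the two spaces is a Hilbert space. His determinant method has since been adapted to randomized algorithms and to function values~\cite{KNU2,Kr26}. To our knowledge, \eqref{eq:U} itself has not been improved.

The order in~\eqref{eq:U} is attained by the identity from $\ell_1$ to $\ell_\infty$, whereas $a_n=h_n$ between Hilbert spaces. This leaves open what happens for the spaces in between. It is classical that determinant and volume estimates improve under geometric assumptions, see Carl~\cite{Carl85}, Pajor and Tomczak-Jaegermann~\cite{PT89} and Geiss~\cite{Geiss90}. However, that route leads to geometric means, and passing from Gelfand or Kolmogorov numbers to $a_n$ costs the norm of a projection.

In Theorem~\ref{thm:main}, we avoid both losses. We prove
\[
a_n(S)\;\le\;64\,D_{n+1}(X)\,D_{n+1}(Y)\,h_n(S)
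\]
for arbitrary normed spaces, where $D_k(X)\le\sqrt k$ measures how far the $k$-dimensional subspaces of $X$ are from being Euclidean. If $X$ and $Y$ are subspaces of quotients of $L_p$ and $L_q$, the theorem gives
\begin{equation}\label{eq:Lp}
a_n(S)\;\le\;\bigl(e\,(n+1)\bigr)^{|\frac1p-\frac12|+|\frac1q-\frac12|}\;h_n(S).
\end{equation}
Every normed space is a subspace of a quotient of an $L_1$-space, so~\eqref{eq:Lp} contains both of Ullrich's bounds, including their constants. For operators on $L_4$, for example, it replaces $e(n+1)$ by its square root. Theorem~\ref{thm:sharp} shows that the exponent is optimal for all $p$ and $q$, and identifies the pairs of real Banach spaces for which the order in~\eqref{eq:U} can be lowered.

\medskip

From~\cite{U26} we take the basic step: an $n$-dimensional ellipsoid is enlarged by a badly approximated vector, using Schur's formula, and compressed again, using the singular value decomposition. There, the step is applied once, to a pair of ellipsoids of almost maximal determinant. We repeat it indefinitely and control only the \emph{average} loss of volume. This separates the roles of $X$ and $Y$, see Section~\ref{sec:cost}. It also allows us to shrink an ellipsoid just in the directions in which it leaves the unit ball. The main point, Lemma~\ref{lem:cut}, is that this is needed less than once per step on average.

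The same method improves the bounds of~\cite{U26} for widths of convex sets, see Section~\ref{sec:sets}.

\section{Setting and main result}\label{sec:setting}

All spaces are nonzero normed spaces over $\K\in\{\mathbb R,\mathbb C\}$. We denote the closed unit ball of $X$ by $B_X$, its dual by $X'$, the duality pairing by $\ipr{\cdot,\cdot}$, and the bounded operators by $\calL(X,Y)$. A \emph{contraction} is an operator of norm at most one. Singular values $\sigma_0\ge\sigma_1\ge\dots$ are indexed from zero, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. For $S\in\calL(X,Y)$ and $n\in\N_0$, let
\begin{align*}
a_n(S)&:=\inf\bigl\{\|S-L\|\colon L\in\calL(X,Y),\ \rank L\le n\bigr\},\\
h_n(S)&:=\sup\bigl\{a_n(BSA)\colon \|A\colon\ell_2\to X\|\le1,\ \|B\colon Y\to\ell_2\|\le1\bigr\}.
\end{align*}
Every s-number sequence satisfies $h_n\le s_n\le a_n$, see~\cite[2.3.4 \& 2.6.3]{Pi87}. This applies in particular to the Bernstein and Kolmogorov numbers
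\[
b_n(S):=\sup_{\dim V=n+1}\ \inf_{0\ne x\in V}\frac{\|Sx\|}{\|x\|},
\qquad
d_n(S):=\inf_{\dim V\le n}\ \sup_{x\in B_X}\operatorname{dist}(Sx,V),
\]
where $V$ runs through subspaces of $X$ and $Y$, respectively.

We use two parameters of a space $Z$. The first is
\[
D_k(Z):=\sup\bigl\{d(V,\ell_2^{\dim V})\colon V\subseteq Z,\ 1\le\dim V\le k\bigr\},
\]
where $d$ is the Banach--Mazur distance. The second, $\theta(Z)$, is the infimum of $|1/p-1/2|$ over all $1\le p<\infty$ such that $Z$ is isometric to a subspace of a quotient of some $L_p(\mu)$. The completion of $Z$ is a quotient of some $\ell_1(\Gamma)$, so $\theta(Z)\le1/2$. Hilbert spaces have $\theta(Z)=0$. We put
\[
\gamma_n(Z):=\min\Bigl\{\bigl(e(n+1)\bigr)^{\theta(Z)},\ 8\,D_{n+1}(Z)\Bigr\}.
\]

\begin{theorem}\label{thm:main}
For all normed spaces $X,Y$, all $S\in\calL(X,Y)$ and all $n\in\N_0$,
\[
a_n(S)\;\le\;\gamma_n(X)\,\gamma_n(Y)\,h_n(S).
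\]
\end{theorem}

Any estimate of $D_k$ now yields a bound between all s-numbers. For example, if $Z$ has type $r$ and cotype $s$, then $D_k(Z)\le c_Z\,k^{1/r-1/s}$, see~\cite{KRT,TJ}. Hence~\eqref{eq:Lp} also holds, up to a constant, for operators between the Schatten classes with indices $p$ and $q$.

To discuss optimality, let $K_n(X,Y)$ be the least $K\ge0$ such that $a_n(S)\le K\,h_n(S)$ for all $S\in\calL(X,Y)$.

\begin{theorem}\label{thm:sharp}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an absolute constant $c>0$ such that, for all $n\in\N_0$, $1\le p,q\le\infty$ and $\alpha:=|1/p-1/2|+|1/q-1/2|$,
\[
c\,(n+1)^\alpha\;\le\;K_n(\ell_p,\ell_q)\;\le\;\bigl(e(n+1)\bigr)^\alpha .
\]
\item Let $X,Y$ be real Banach spaces. If one of them has type $r>1$, then $K_n(X,Y)=o(n)$. Otherwise, $K_n(X,Y)\ge(n+1)/18$ for all $n$.
\item For every normed space $X$ and all $n\in\N_0$,
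\[
K_n(X,\ell_2)\;\le\;8\,D_{n+1}(X)\;\le\;16\sum_{0\le k\le n/2}\frac{K_k(X,\ell_2)}{k+1}.
\]
\end{enumerate}
\end{theorem}

By (iii), $D_{n+1}(X)$ determines $\max_{k\le n}K_k(X,\ell_2)$ up to a logarithmic factor, for every single space $X$. For $\alpha>0$, it also shows that $K_n(X,\ell_2)=O(n^\alpha)$ if and only if $D_n(X)=O(n^\alpha)$.

\begin{remark}[The constant $e$]
If $\gamma_n(X)=\gamma_n(Y)=\sqrt{e(n+1)}$, Theorem~\ref{thm:main} reduces to~\eqref{eq:U}, and we do not lower the constant $e$ in this case. It cannot be lowered below $2$. Indeed, consider the real operator $S\colon\ell_1\to c_0$ with $(Sx)_i=\sum_{j\ge i}x_j$. On bounded subsets of a finite-dimensional subspace of $c_0$, the coordinates tend to zero uniformly. Since $(Se_j)_j=1$, we get $d_n(S)=1$. By the zigzag theorem~\cite{CFPTT}, every $(n+1)$-dimensional subspace of $c_0$ contains a vector $y$ of norm one with $n+1$ coordinates that are alternately $1$ and $-1$. If $y=Sx$, then $\|x\|_1=\sum_i|y_i-y_{i+1}|\ge2n+1$. Thus
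\[
d_n(S)\;\ge\;(2n+1)\,b_n(S).
\]
The estimate of $b_n$ is that of~\cite{Lef,BKLM} for the Volterra and summation operators. We have only reversed the summation so that the target is $c_0$. Note that $S$ is not compact.
\end{remark}

\section{The cost of updating an ellipsoid}\label{sec:cost}

From now on, $N:=n+1$. In this section, $n\ge1$ and $\dim Z>n$. The \emph{columns} of $A\colon\ell_2^k\to Z$ are the vectors $Ae_j$, and $[A,z]\colon\ell_2^{k+1}\to Z$ is obtained by appending the column $z$.

A \emph{run} in $Z$ starts with an arbitrary injective $A_0\colon\ell_2^n\to Z$. Round $t=1,2,\dots$ consists of three steps.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item We are given a vector $z_t\in B_Z$ outside the range of $A_{t-1}$.
\item We choose an invertible $M_t\in\K^{N\times N}$ such that $E_t:=[A_{t-1},z_t]\,M_t$ is a contraction.
\item We are given a linear isometry $U_t\colon\ell_2^n\to\ell_2^N$, and put $A_t:=E_tU_t$.
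\end{enumerate}
All $A_t$ and $E_t$ are then injective. A \emph{rule} prescribes $M_t$ in terms of $A_0,z_1,U_1,\dots,U_{t-1},z_t$. We define $\kappa_n(Z)$ as the infimum of all $\kappa$ for which some rule achieves
\begin{equation}\label{eq:cost}
\limsup_{\tau\to\infty}\ \prod_{t=1}^{\tau}|\det M_t|^{-1/\tau}\;\le\;\kappa
\end{equation}
in every run. Finitely many rounds have no influence on~\eqref{eq:cost}. Lemma~\ref{lem:cut} below shows that $\kappa_n(Z)$ is finite.

The first lemma connects this quantity with s-numbers. Each round of its proof is the determinant computation of~\cite[Section~3]{U26}.

\begin{lemma}\label{lem:product}
If $S\in\calL(X,Y)$ and $\rank S>n\ge1$, then
\[
a_n(S)\;\le\;\kappa_n(X)\,\kappa_n(Y')\,h_n(S).
\]
\end{lemma}

\begin{proof}
For $C\colon\ell_2^k\to Y'$, define $C^\top\colon Y\to\ell_2^k$ by $C^\top y:=(\ipr{y,Ce_i})_{i\le k}$. Then $\|C^\top\|=\|C\|$, and $(CM)^\top=M^\top C^\top$ for matrices $M$.

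We may assume $a_n(S)>0$. Fix $0<a<a_n(S)$, and rules for $X$ and $Y'$ that satisfy~\eqref{eq:cost} with $\kappa$ and $\tilde\kappa$. We construct a run $(A_t)$ in $X$ and a run $(C_t)$ in $Y'$ such that
\[
\delta_t:=|\det(C_t^\top SA_t)|>0 .
\]
Suitable $A_0$ and $C_0$ exist because $\rank S>n$.

In round $t$, write $A=A_{t-1}$ and $C=C_{t-1}$. The operator
\begin{equation}\label{eq:L}
L:=SA\,(C^\top SA)^{-1}C^\top S
\end{equation}
has rank at most $n$. Hence there are $x\in B_X$ and $b\in B_{Y'}$ with $|\ipr{(S-L)x,b}|\ge a$. Schur's determinant formula gives
\begin{equation}\label{eq:schur}
\bigl|\det\bigl([C,b]^\top S\,[A,x]\bigr)\bigr|
=\delta_{t-1}\,|\ipr{(S-L)x,b}|\;\ge\;a\,\delta_{t-1}.
\end{equation}
In particular, $[A,x]$ and $[C,b]$ are injective, so $x$ and $b$ are allowed in (R1). The rules return contractions $E_t=[A,x]M_t$ and $\tilde E_t=[C,b]\tilde M_t$.

Let $T:=\tilde E_t^\top SE_t=P\Sigma Q^*$ be a singular value decomposition. The matrix $T$ is invertible, and $\sigma_n(T)\le h_n(S)$ by the definition of $h_n$. In (R3), we use the first $n$ columns of $Q$ for the run in $X$, and those of the complex conjugate $\overline P$ for the run in $Y'$. Then $C_t^\top SA_t=\diag(\sigma_0(T),\dots,\sigma_{n-1}(T))$. Hence $\delta_t>0$ and
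\begin{equation}\label{eq:step}
h_n(S)\,\delta_t\;\ge\;|\det T|\;\ge\;a\,\delta_{t-1}\,|\det M_t|\,|\det\tilde M_t|.
\end{equation}
For $\tau\ge1$, the operators $A_\tau$ and $C_\tau$ are contractions, so $\delta_\tau\le\|S\|^n$. Multiplying~\eqref{eq:step} over $t\le\tau$, we obtain
\[
a\;\le\;h_n(S)\,\Bigl(\frac{\|S\|^n}{\delta_0}\Bigr)^{1/\tau}\prod_{t=1}^\tau\bigl(|\det M_t|\,|\det\tilde M_t|\bigr)^{-1/\tau}.
\]
Letting $\tau\to\infty$ gives $a\le\kappa\tilde\kappa\,h_n(S)$, and the claim follows.
\end{proof}

It remains to find good rules. Let $\eta_N(Z)$ be the least $\eta$ such that
\begin{equation}\label{eq:eta}
\sum_{i=1}^N\Bigl\|\sum_{j=1}^Nw_{ij}z_j\Bigr\|^2\;\le\;\eta^2\sum_{j=1}^N\|z_j\|^2
\end{equation}
for all $z_1,\dots,z_N\in Z$ and all contractions $(w_{ij})$ on $\ell_2^N$. This is a standard parameter, see e.g.~\cite{Pis10}. Inequality~\eqref{eq:eta} holds with $\eta=1$ in Hilbert spaces, and it involves only the span of the $z_j$. Moreover, $\ell_2^N(Z)'=\ell_2^N(Z')$, and transposition preserves contractions. Therefore,
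\begin{equation}\label{eq:etaD}
1\;\le\;\eta_N(Z')\;=\;\eta_N(Z)\;\le\;D_N(Z).
\end{equation}

\begin{lemma}\label{lem:cut}
We have $\kappa_n(Z)\le8\,\eta_N(Z)$.
\end{lemma}

\begin{proof}
Put $\eta:=\eta_N(Z)$ and $R:=2\sqrt2\,\eta$. For $k\ge1$, the rounds $(k-1)N+1,\dots,kN$ form the $k$th \emph{block}. Choose $\rho_1\in(0,1]$ such that the columns of $2\rho_1RA_0$ lie in $B_Z$. For $t>1$, let $\rho_t:=1/2$ if $t$ is the first round of a block, and $\rho_t:=1$ otherwise.

\smallskip
\emph{The rule.} In round $t$, start with
\[
G:=[\rho_tRA_{t-1},\,z_t].
\]
As long as $\|G\|>R$, choose a unit vector $\xi\in\ell_2^N$ with $\|G\xi\|>R$, record the vector $y:=2^{-1/2}G\xi$, and replace $G$ by
\[
G\,\bigl(I-(1-2^{-1/2})\,\xi\xi^*\bigr).
\]
We call this a \emph{cut}. Every recorded vector satisfies $\|y\|>2\eta$. Once $\|G\|\le R$, put $E_t:=G/R$.

\smallskip
\emph{The number of cuts.} We claim that each block contains fewer than $N$ cuts. In particular, the above loop terminates.

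For $\varphi\in Z'$, we follow the quantity $\|\varphi\circ G\|^2=\sum_j|\varphi(Ge_j)|^2$ through the run. It changes as follows:
\begin{itemize}
\item appending a column $z$ increases it by $|\varphi(z)|^2$;
\item a cut decreases it by $\frac12|\varphi(G\xi)|^2=|\varphi(y)|^2$;
\item passing from $G=RE_t$ to $GU_t=RA_t$ does not increase it;
\item the factor $\rho_t=1/2$ divides it by $4$.
\end{itemize}
Suppose that block $k$ is the first one in which $N$ cuts occur, and stop after these cuts. Let $y_1,\dots,y_N$ be the vectors they record. For $1\le l\le k$, let $z^{(l)}_1,\dots,z^{(l)}_N$ be the vectors given in block $l$, with zeros in place of those not yet given. Let $z^{(0)}_1,\dots,z^{(0)}_N$ be the columns of $[2\rho_1RA_0,0]$. All $z^{(l)}_j$ lie in $B_Z$. Since $\|\varphi\circ G\|^2\ge0$, the list above shows that
\[
\sum_{i=1}^N|\varphi(y_i)|^2\;\le\;\sum_{l=0}^k4^{\,l-k}\sum_{j=1}^N\bigl|\varphi(z^{(l)}_j)\bigr|^2
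\qquad\text{for all }\varphi\in Z'.
\]
Hence $\bigl(2^{l-k}\varphi(z_j^{(l)})\bigr)_{l,j}\mapsto\bigl(\varphi(y_i)\bigr)_i$ is a well-defined linear contraction from a subspace of $\ell_2^{(k+1)N}$ to $\ell_2^N$. Extend it by zero on the orthogonal complement, and split its matrix into $N\times N$ matrices $W^{(0)},\dots,W^{(k)}$. These are contractions. Since $Z'$ separates points,
\[
y_i=\sum_{l=0}^k2^{\,l-k}\sum_{j=1}^NW^{(l)}_{ij}z^{(l)}_j,\qquad i=1,\dots,N.
\]
The triangle inequality in $\ell_2^N(Z)$ and~\eqref{eq:eta} now give
\[
2\eta\sqrt N\;<\;\Bigl(\sum_{i=1}^N\|y_i\|^2\Bigr)^{1/2}\;\le\;\sum_{l=0}^k2^{\,l-k}\,\eta\sqrt N\;<\;2\eta\sqrt N .
\]
This contradiction proves the claim.

\smallskip
\emph{The cost.} Suppose that round $t$ has $c_t$ cuts. Then $M_t$ is the product of $\diag(\rho_t,\dots,\rho_t,1/R)$ and $c_t$ matrices of determinant $2^{-1/2}$, so that
\[
|\det M_t|^{-1}=\rho_t^{-n}\,R\;2^{c_t/2}\;\ge\;1.
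\]
Over any block except the first, the product of these numbers is at most $2^nR^N2^{N/2}\le(8\eta)^N$. The product over a part of a block is no larger. Thus~\eqref{eq:cost} holds with $\kappa=8\eta$.
\end{proof}

For $L_p$-spaces, we obtain an explicit bound by a change of density, in the spirit of Lewis~\cite{Lewis}.

\begin{lemma}\label{lem:Lp}
For $1\le p<\infty$, we have $\kappa_n(L_p(\mu))\le(eN)^{|1/p-1/2|}$.
\end{lemma}

\begin{proof}
Put $\theta:=|1/p-1/2|$. Since $(N/n)^n\le e$, it suffices to give a rule with
\begin{equation}\label{eq:Lpcost}
|\det M_t|^{-1}\;\le\;(N/n)^{n\theta}\,N^\theta\qquad\text{for all }t\ge2.
\end{equation}
The columns of $E_t$ will be orthonormal for a Euclidean norm $|\cdot|_t$ on the range of $[A_{t-1},z_t]$. Then $M_t^{-1}$ is the coordinate matrix of $[A_{t-1},z_t]$ in an orthonormal basis. If $f_1,\dots,f_n$ are the columns of $A_{t-1}$, Hadamard's inequality gives
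\begin{equation}\label{eq:had}
|\det M_t|^{-1}\;\le\;|z_t|_t\,\prod_{i=1}^n|f_i|_t .
\end{equation}

Let first $p\le2$. Define $w_0$ as the multiple of $\sum_i|A_0e_i|^p$ with integral one, and put
\[
w_t:=\frac nN\,w_{t-1}+\frac1N\,|z_t|^p,
\qquad
|f|_t^2:=\int_{\{w_t>0\}}|f|^2\,w_t^{-2\theta}\,d\mu .
\]
Here, $f$ is required to vanish almost everywhere on $\{w_t=0\}$. We have $\int w_t\,d\mu\le1$ and $\theta p=1-p/2$, so H\"older's inequality gives $\|f\|_p\le|f|_t$. Bounding $w_t$ from below by either of its two summands, we get
\[
|f|_t\le(N/n)^\theta\,|f|_{t-1}
\qquad\text{and}\qquad
|z_t|_t^2\le N^{2\theta}\int|z_t|^p\,d\mu\le N^{2\theta}.
\]
The columns of $A_0$ have finite norm $|\cdot|_0$. By induction, $|\cdot|_t$ is a finite Euclidean norm on the range of $[A_{t-1},z_t]$. Choose $M_t$ such that the columns of $E_t$ are orthonormal for it. Then $E_t$ is a contraction into $L_p$. For $t\ge2$ we have $|f_i|_{t-1}=1$, because $U_{t-1}$ is an isometry. Hence~\eqref{eq:had} implies~\eqref{eq:Lpcost}.

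Now let $p>2$. By Lewis' theorem~\cite{Lewis}, every $N$-dimensional subspace of $L_p(\mu)$ has a basis $g_1,\dots,g_N$ with
\[
\int g^{p-2}\,g_i\,\overline{g_j}\,d\mu=\delta_{ij},
\qquad\text{where}\quad g:=\Bigl(\sum_{i=1}^N|g_i|^2\Bigr)^{1/2}.
\]
(Over either field, these are the Lagrange conditions for a basis of maximal absolute determinant subject to $\int g^p\,d\mu=N$.) Take such a basis of the range of $[A_{t-1},z_t]$ as the columns of $E_t$, and put $|f|_t^2:=\int g^{p-2}|f|^2\,d\mu$. For a unit vector $\xi$, we have $|E_t\xi|\le g$ pointwise, so $\|E_t\xi\|_p^p\le|E_t\xi|_t^2=1$. Thus $E_t$ is a contraction. In the same way, $u_t:=(\sum_i|A_te_i|^2)^{1/2}$ satisfies $u_t\le g$, and hence
\[
\int u_t^p\,d\mu\;\le\;\int g^{p-2}u_t^2\,d\mu\;=\;n.
\]
For $t\ge2$, we use this bound for $u_{t-1}$, together with $\int g^p\,d\mu=N$ and H\"older's inequality, to get
\[
\sum_{i=1}^n|f_i|_t^2=\int g^{p-2}u_{t-1}^2\,d\mu\;\le\;N^{1-2/p}\,n^{2/p}=n\,(N/n)^{2\theta}
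\]
and $|z_t|_t^2\le N^{2\theta}$. Now~\eqref{eq:had} and the AM-GM inequality give~\eqref{eq:Lpcost}.
\end{proof}

Finally, rules pass to subspaces and quotients.

\begin{lemma}\label{lem:SQ}
If $Z$ is a subspace or a quotient of $\hat Z$, then $\kappa_n(Z)\le\kappa_n(\hat Z)$.
\end{lemma}

\begin{proof}
A run in a subspace is a run in $\hat Z$. So let $\pi\colon\hat Z\to Z$ be the quotient map, and fix $\eps>0$ and a rule for $\hat Z$. We accompany a run in $Z$ by a run in $\hat Z$ with the same $U_t$ and with $\pi\hat A_t=A_t$, starting from any lifting $\hat A_0$ of $A_0$. Given $z_t$, choose $\hat z_t\in B_{\hat Z}$ with $\pi\hat z_t=z_t/(1+\eps)$. It lies outside the range of $\hat A_{t-1}$. If the rule returns $\hat M_t$, we take
\[
M_t:=\diag\bigl(1,\dots,1,(1+\eps)^{-1}\bigr)\,\hat M_t .
\]
Then $E_t=\pi\hat E_t$ is a contraction and $\pi\hat A_t=A_t$. Hence $\kappa_n(Z)\le(1+\eps)\,\kappa_n(\hat Z)$.
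\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

For $n=0$, we have $a_0(S)=h_0(S)$ and $\gamma_0\ge1$. If $\rank S\le n$, then $a_n(S)=0$. In all other cases Lemma~\ref{lem:product} applies, and it suffices to show
\begin{equation}\label{eq:kappa}
\max\bigl\{\kappa_n(Z),\,\kappa_n(Z')\bigr\}\;\le\;\gamma_n(Z)\qquad\text{for }\dim Z>n\ge1.
\end{equation}
By Lemma~\ref{lem:cut} and~\eqref{eq:etaD}, the left-hand side is at most $8D_N(Z)$.

Suppose that $Z$ is a subspace of a quotient of $L_p(\mu)$ with $1\le p<\infty$. Lemmas~\ref{lem:Lp} and~\ref{lem:SQ} give $\kappa_n(Z)\le(eN)^{|1/p-1/2|}$. If $p>1$, then $Z'$ is a quotient of a subspace of $L_{p'}(\mu)$, where $1/p+1/p'=1$. Since $|1/p'-1/2|=|1/p-1/2|$, the same bound holds for $\kappa_n(Z')$. If $p=1$, it holds because the Banach space $Z'$ is a quotient of some $\ell_1(\Gamma)$. Taking the infimum over $p$ proves~\eqref{eq:kappa}. \qed

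\section{Proof of Theorem~\ref{thm:sharp}}

We use two standard facts. First, for operators between Hilbert spaces,
\begin{equation}\label{eq:HS}
N\,\sigma_n(T_1T_2)\;\le\;\sum_k\sigma_k(T_1T_2)\;\le\;\|T_1\|_\HS\,\|T_2\|_\HS .
\end{equation}
Second, if $m>9^{2n}$, then every $m\times m$ matrix $L$ of rank at most $n$ satisfies
\begin{equation}\label{eq:third}
\max_{i,j}|\delta_{ij}-L_{ij}|\;\ge\;1/3 .
\end{equation}
Otherwise, the columns of $L$ have maximum norm less than $4/3$ and mutual distances greater than $1/3$. They lie in a space of real dimension at most $2n$, so comparing volumes gives $m\le9^{2n}$.

\begin{proof}[Proof of \textup{(i)}]
The upper bound follows from Theorem~\ref{thm:main}. Since $\ell_p^m$ is $1$-complemented in $\ell_p$, it suffices for the lower bound to give examples $W\colon\ell_p^m\to\ell_q^m$. For the identity $I\colon\ell_p^m\to\ell_q^m$ and $n<m$, we have
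\[
b_n(I)=N^{1/q-1/p}\quad(p\le q),\qquad a_n(I)=(m-n)^{1/q-1/p}\quad(q\le p),
\]
see~\cite[Section~7]{Pi74}.

We also need a general bound on $h_n(W)$. A contraction $A\colon\ell_2\to\ell_p^m$ has rows of Euclidean norm at most one, so $\|A\|_\HS\le m^{1/2}$. Averaging over signed sums of the rows gives $\|A\|_\HS\le\|A\colon\ell_2\to\ell_1^m\|\le m^{1-1/p}$. Dually, a contraction $B\colon\ell_q^m\to\ell_2$ has $\|B\|_\HS\le m^{\min\{1/2,1/q\}}$. By~\eqref{eq:HS},
\begin{equation}\label{eq:hW}
h_n(W)\;\le\;\frac{\|W\colon\ell_2^m\to\ell_2^m\|}{N}\;m^{\min\{\frac12,\,1-\frac1p\}+\min\{\frac12,\,\frac1q\}}.
\end{equation}

\emph{Case $p\le2\le q$.} Take $W=I$ and $m>9^{2n}$. Then $a_n(I)\ge1/3$ by~\eqref{eq:third}, while $h_n(I)\le b_n(I)=N^{-\alpha}$.

\emph{Case $q\le2\le p$.} Take $W=I$ and $m=2N$. Then $a_n(I)\ge N^\alpha$, while $h_n(I)\le2$ by~\eqref{eq:hW}.

\emph{Case $p,q\le2$.} We count sign patterns, as in~\cite{AFR}. Let $m=\Lambda N$, where the integer $\Lambda\ge4$ is fixed such that $\frac4\Lambda\log(2e\Lambda)\le\frac1{16}$. By Warren's theorem~\cite{Warren}, $r$ real polynomials of degree at most $d$ in $k\le r$ variables have at most $(4edr/k)^k$ sign patterns without zeros. The real $m\times m$ matrices of rank at most $2N$ are parametrized by $m^2$ quadratic polynomials in $4mN$ variables. So they have at most $(2e\Lambda)^{4m^2/\Lambda}\le e^{m^2/16}$ such patterns.

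Let $W$ have independent random signs as entries. By Hoeffding's inequality, it differs from a given pattern in fewer than $m^2/4$ entries with probability at most $e^{-m^2/8}$. Also, $\|W\colon\ell_2^m\to\ell_2^m\|\le C\sqrt m$ with probability at least $1/2$, where $C$ is an absolute constant~\cite[Theorem~4.4.5]{Ver}. Since $e^{-m^2/16}<1/2$, some $W$ satisfies this norm bound and
\[
\sum_{i,j}|W_{ij}-L_{ij}|\;\ge\;m^2/4
\]
for all real $L$ of rank at most $2N$ without zero entries. By density, zero entries may be allowed. By taking real parts, the inequality holds for complex $L$ of rank at most $n$, too. For each such $L$, some column of $W-L$ has $\ell_1$-norm at least $m/4$. Hence $a_n(W)\ge m^{1/q}/4$, while~\eqref{eq:hW} gives $h_n(W)\le C\Lambda\,m^{1-1/p}$. The ratio is at least $N^\alpha/(4C\Lambda)$.

\emph{Case $p,q\ge2$.} This follows from the previous case by passing to the dual operator, which preserves $a_n$ and $h_n$ in finite dimensions.
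\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
A real Banach space has no type $r>1$ if and only if it contains almost isometric copies of all $\ell_1^m$, and this property passes to the dual, see~\cite[Chapter~13]{DJT}. Every other real Banach space $Z$ satisfies $D_k(Z)=o(\sqrt k)$, by a theorem of Milman and Wolfson~\cite{MW}. Since always $\gamma_n\le\sqrt{eN}$, the first claim follows from Theorem~\ref{thm:main}.

For the second, fix $m>9^{2n}$. Choose $x_1,\dots,x_m\in B_X$ and $\psi_1,\dots,\psi_m\in B_{Y'}$ such that $\|\sum\xi_jx_j\|$ and $\|\sum\xi_j\psi_j\|$ are at least $\frac12\|\xi\|_1$ for all $\xi\in\mathbb R^m$. For $\eps\in\{-1,1\}^m$, the Hahn--Banach theorem and Helly's lemma give $\varphi_\eps\in2B_{X'}$ and $y_\eps\in3B_Y$ with $\varphi_\eps(x_j)=\psi_j(y_\eps)=\eps_j$ for all $j$. Writing $\E$ for the average over $\eps$, define
\[
P\colon X\to\ell_2^m,\quad Px:=\E\,\varphi_\eps(x)\,\eps,
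\qquad
Q\colon\ell_2^m\to Y,\quad Qe_j:=\E\,\eps_j\,y_\eps .
\]
Then $S:=QP$ satisfies $\psi_i(Sx_j)=\delta_{ij}$, so $a_n(S)\ge1/3$ by~\eqref{eq:third}. For contractions $A\colon\ell_2\to X$ and $B\colon Y\to\ell_2$, Bessel's inequality gives
\[
\|PA\|_\HS^2\le\E\|\varphi_\eps\circ A\|^2\le4,
\qquad
\|BQ\|_\HS^2\le\E\|By_\eps\|^2\le9 .
\]
Hence $h_n(S)\le6/N$ by~\eqref{eq:HS}.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
The first inequality is Theorem~\ref{thm:main} with $\gamma_n(\ell_2)=1$. For the second, let $V\subseteq X$ with $1\le\dim V\le N$. By the criterion of Lindenstrauss and Pe{\l}czy\'nski, see~\cite[Theorem~2.4]{Pis86}, $d(V,\ell_2^{\dim V})$ is the supremum of
\[
\lambda:=\Bigl(\sum_{i=1}^m\Bigl\|\sum_{j=1}^mw_{ij}x_j\Bigr\|^2\Bigr)^{1/2}
\]
over all $m$, all contractions $(w_{ij})$ on $\ell_2^m$, and all $x_j\in V$ with $\sum_j\|x_j\|^2=1$. Given such data, choose $\varphi_i\in X'$ with $\sum_i\|\varphi_i\|^2=1$ and $\lambda=\sum_{i,j}w_{ij}\varphi_i(x_j)$. Define $S\colon X\to\ell_2$ by $Sx:=\sum_i\varphi_i(x)e_i$, and $Q\colon\ell_2^m\to X$ by $Qe_j:=x_j$. The singular values $\sigma_k$ of $SQ$ vanish for $k>n$, so trace duality gives
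\[
\lambda\;\le\;\sum_{k\le n}\sigma_k\;\le\;2\sum_{k\le n/2}\sigma_{2k}.
\]
We have $\|SA\|_\HS\le\|A\|$ for all $A\colon\ell_2\to X$, and hence $h_k(S)\le(k+1)^{-1/2}$. On the other hand, if $\rank L\le k$, then
\[
\|S-L\|\;\ge\;\|(S-L)Q\|_\HS\;\ge\;\Bigl(\sum_{i\ge k}\sigma_i^2\Bigr)^{1/2}\;\ge\;\sqrt{k+1}\;\sigma_{2k}.
\]
Thus $\sigma_{2k}\le K_k(X,\ell_2)/(k+1)$, which proves the claim.
\end{proof}

\section{Widths of convex sets}\label{sec:sets}

Let $X$ and $Y$ be real, $S\in\calL(X,Y)$, and let $F\subseteq X$ be nonempty and convex with $S(F)$ bounded. As in~\cite[Section~5]{U26}, we consider
\begin{align*}
a_n(S,F)&:=\inf\Bigl\{\sup_{f\in F}\|(S-L)f-y\|\colon y\in Y,\ L\in\calL(X,Y),\ \rank L\le n\Bigr\},\\
h_n(S,F)&:=\sup\bigl\{\sigma_n(BSE)\colon x+E(B_{\ell_2^N})\subseteq F,\ \|B\colon Y\to\ell_2^N\|\le1\bigr\},
\end{align*}
where $x\in F$ and $E\in\calL(\ell_2^N,X)$. Ullrich~\cite[Theorem~7]{U26} bounds their ratio by $2(eN)^{3/2}$, and by $2eN$ for Hilbert spaces $Y$. For symmetric $F$, his factors are $eN$ and $\sqrt{eN}$. All four bounds are special cases of the following.

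\begin{theorem}\label{thm:sets}
For all $n\in\N_0$,
\[
a_n(S,F)\;\le\;2e\,(n+1)\,\gamma_n(Y)\,h_n(S,F).
\]
If $F$ is symmetric, then $2e(n+1)$ can be replaced by $\sqrt{e(n+1)}$.
\end{theorem}

\begin{proof}
For $n=0$, we have $h_0(S,F)=\frac12\diam S(F)$, and both claims are clear. If the affine hull of $S(F)$ has dimension at most $n$, then $a_n(S,F)=0$. Otherwise, we repeat the proof of Lemma~\ref{lem:product} with $0<a<a_n(S,F)$. We keep the rule for $Y'$, and use the update of~\cite{U26} in $X$.

We maintain points $x_t$ with $x_t+A_t(B_{\ell_2^n})\subseteq F$. To start, take an ellipsoid inside an $n$-dimensional simplex in $F$ on which $S$ is injective, and choose $C_0$ with $\delta_0>0$. In round $t$, let $L$ be as in~\eqref{eq:L}. There are $f\in F$ and $b\in B_{Y'}$ with $\ipr{(S-L)(f-x_{t-1}),b}\ge a$. Put
\[
E_t:=\Bigl[\frac nN\,A_{t-1},\ \frac{f-x_{t-1}}{2N}\Bigr],
\qquad
x_t:=\frac nN\,x_{t-1}+\frac{f+x_{t-1}}{2N}.
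\]
By convexity, $x_t+E_t(B_{\ell_2^N})\subseteq F$, and the inclusion is preserved in (R3). Since $(n/N)^n/(2N)\ge1/(2eN)$, the computation in~\eqref{eq:schur} and~\eqref{eq:step} gives
\[
h_n(S,F)\,\delta_t\;\ge\;\frac{a}{2eN}\,\delta_{t-1}\,|\det\tilde M_t| .
\]
Moreover, $\delta_t\le(\diam S(F))^n$ for $t\ge1$. Multiplying and taking roots as before, we get $a\le2eN\,\kappa_n(Y')\,h_n(S,F)$. Now~\eqref{eq:kappa} proves the first claim.

For symmetric $F$, take all $x_t=0$ and $E_t:=[\sqrt{n/N}\,A_{t-1},\,f/\sqrt N]$. Then $E_t(B_{\ell_2^N})\subseteq F$ by absolute convexity and the Cauchy--Schwarz inequality. The factor $1/(2eN)$ is replaced by $(n/N)^{n/2}N^{-1/2}\ge(eN)^{-1/2}$.
\end{proof}

For $Y=L_q$, the exponent $3/2$ for general convex sets is thus replaced by $1+|1/q-1/2|$, and the exponent $1$ for symmetric sets by $1/2+|1/q-1/2|$.

\end{document}
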